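\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\pa}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title[Compressible fluids with bounded density]{A short proof of well-posedness for viscous compressible fluids with bounded density}
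\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Danchin, Fanelli and Paicu on the barotropic Navier-Stokes equations with discontinuous density, under their original hypotheses. Existence comes from Schauder's theorem, the propagation of striated regularity from a div-curl inequality, and uniqueness from an estimate on the time integral of the Lagrangian stress. Neither paradifferential calculus nor time-weighted estimates are needed. The argument also shows that, in every dimension, uniqueness holds without the striated regularity assumption.
\end{abstract}
\maketitle

\noindent{\bf 2020 Mathematics Subject Classification:} 35Q35 (primary); 76N10, 35A02, 35B65 (secondary).

\section*{Introduction}

This paper deals with the Cauchy problem in $\R^d$, $d\geq1$, for the density $\rho$ and the velocity $u$ of a viscous barotropic fluid:
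\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\\[1ex]
\pa_t(\rho u)+\dive(\rho u\otimes u)+\cL u+\nabla P(\rho)=0,\\[1ex]
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\cL:=-\mu\Delta-\lambda\nabla\dive$, with $\mu>0$ and $\nu:=\lambda+\mu>0$. The pressure law $P$ is locally Lipschitz and normalized by $P(1)=0$.

The study of multi-dimensional solutions with discontinuous density goes back to D.~Hoff \cite{Hoff1,Hoff2}, who exploited the regularity of the effective flux $\nu\dive u-P(\rho)$. His uniqueness theorem \cite{Hoff3} allows for jumps if $P$ is linear. General pressure laws were reached by R.~Danchin, F.~Fanelli and M.~Paicu \cite{DFP}. They constructed local solutions when $\rho_0$ is uniformly close to a constant. They also proved that the velocity is Lipschitz and the solution unique if $\rho_0$ has striated regularity in the sense of J.-Y.~Chemin \cite{Ch}.

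Their method was extended to heat-conducting fluids by F.~Fanelli and M.~E.~Mart\'inez-Martini \cite{FM}. For $d=2,3$ and $u_0\in H^1$, X.~Liao and S.~M.~Zodji \cite{LZ} removed the smallness condition on the density by means of higher order energy estimates. Recently, L.~Pescatore and A.~Violini \cite{PV} proved uniqueness on the two-dimensional torus without striated regularity, vacuum being allowed, provided one solution satisfies $u\in L^\infty_t(H^1)$ and weighted bounds on its acceleration. None of these results covers the whole range of data of \cite{DFP}.

\medbreak
Our purpose is to prove the theorems of \cite{DFP} by simpler means. We keep the modified velocity used there (see also \cite{Has}) and the maximal regularity of the heat equation. The three main steps are replaced as follows.

First, existence is obtained in \cite{DFP} from the theory of smooth solutions and a compactness argument for the density. We define the density instead by an ordinary differential equation along trajectories, driven by the effective flux. Its strong convergence is then immediate, and Schauder's theorem applies directly to the rough data. This equation has long been used to bound the density \cite{Hoff1}, and M.~Szlenk \cite{Sz} used it to construct solutions of the compressible Stokes system.

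Second, the striated estimates of \cite{DFP} rely on Bony's decomposition and vector-valued maximal inequalities. We obtain what is needed by computing the divergence and the curl of a tangential derivative of the velocity. Recovering a gradient from its trace, its antisymmetric part and its tangential components is a familiar device for vortex patches and free boundaries, see \cite{Ch,BK,Lin}.

Third, uniqueness is proved in \cite{DFP} by an energy estimate in Lagrangian coordinates. That estimate involves $\|\nabla u\|_{L^\infty}^2$ and calls for a second, time-weighted, maximal regularity theory. To see how the square can be avoided, consider the model problem
$$\rho_0\pa_tz=\dive(Dz+\cR),\qquad \pa_tN=Dz,\qquad |\cR|\leq b(t)|N|,$$
with zero data and $b\in L^1$. The time integral $\Theta$ of the stress $Dz+\cR$ satisfies $\dive\Theta=\rho_0z$, whence $\int\Theta:Dz\leq0$. Moreover $\pa_t(\Theta-N)=\cR$. Thus $\int(|\Theta|^2+|\Theta-N|^2)$ obeys a Gronwall inequality in which $b$ occurs to the first power. For \eqref{NS}, this linear dependence lets us conclude by Yudovich's argument \cite{Yu}, with no Lipschitz bound at all. Comparing solutions particle by particle is the viewpoint of \cite{Hoff3,DFP}, and integrating the momentum equation in time is inspired by the work of Andrews, Pego and Rybka on viscoelasticity \cite{An,Pe,Ry}.

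\medbreak
The theorems are stated in Section \ref{s:results}, and Section \ref{s:tools} collects the tools. Existence is proved in Section \ref{s:exist}, striated regularity and uniqueness in Section \ref{s:tang}.

\section{Main results}\label{s:results}

We fix exponents such that
$$d<p<\infty\qquad\hbox{and}\qquad 1<r<\frac{2p}{2p-d},$$
and we set
$$s:=2-\frac2r,\qquad\frac1{r_0}:=\frac1r-1+\frac d{2p},\qquad\frac1{r_1}:=\frac1r-\frac12\cdotp$$
These relations imply
\begin{equation}\label{eq:exp}
0<s<\frac dp,\qquad r<2<r_0,r_1<\infty,\qquad\frac1{r_0}+\frac1{r_1}<\frac1r\cdotp
\end{equation}
We write $L^a_T(L^q)$ for $L^a(0,T;L^q(\R^d))$, and $\dot B^s_{p,r}$ for the homogeneous Besov space of \cite[Chap.~2]{BCD}. Let $E_T$ be the space of vector fields $w$ such that
$$w\in\cC([0,T];\dot B^s_{p,r})\cap L^{r_0}_T(L^\infty),\qquad\nabla w\in L^{r_1}_T(L^p),\qquad\pa_tw,\ \nabla^2w\in L^r_T(L^p),$$
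endowed with the sum of the corresponding norms. With $\cB:=(\Id-\nu\Delta)^{-1}$, we associate to a pair $(\rho,u)$ the functions
\begin{equation}\label{eq:vw}
\varrho:=\rho-1,\qquad v:=-\nabla\cB P(\rho),\qquad w:=u-v,
\end{equation}
and we define $\varrho_0,v_0,w_0$ from the data in the same way.

\begin{thm}\label{thm:1}
There is $\veps\in\,]0,1/8]$, depending only on $d,p,r,\mu,\lambda$, with the following property. If
$$\varrho_0\in L^p\cap L^\infty,\qquad\|\varrho_0\|_{L^\infty}\leq\veps,\qquad w_0\in\dot B^s_{p,r},$$
then, for some $T>0$, System \eqref{NS} has a solution on $[0,T]\times\R^d$ such that
\begin{equation}\label{eq:class}
\|\varrho\|_{L^\infty_T(L^\infty)}\leq4\veps,\qquad w\in E_T,\qquad(\varrho,v)\in\cC([0,T];L^q\times W^{1,q})\ \hbox{ for }\ p\leq q<\infty.
\end{equation}
Whatever $T$ is, there is at most one solution in the class \eqref{eq:class}.

Suppose also that $\varrho_0,u_0\in L^2$ and that $\inf P'>0$ on $[1-4\veps,1+4\veps]$. Define $\Pi$ by $\Pi(1)=\Pi'(1)=0$ and $\Pi''(z)=P'(z)/z$. Then $\cE:=\frac12\rho|u|^2+\Pi(\rho)$ satisfies, for all $t\in[0,T]$,
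\begin{equation}\label{eq:energy}
\int\cE(t)\,dx+\mu\|\nabla u\|_{L^2_t(L^2)}^2+\lambda\|\dive u\|_{L^2_t(L^2)}^2=\int\cE(0)\,dx.
\end{equation}
\end{thm}

The second statement requires some notation. Let $\LL^{\infty,p}$ be the space of bounded vector fields with gradient in $L^p$, normed by $\|X\|_{L^\infty}+\|\nabla X\|_{L^p}$. For $X\in\LL^{\infty,p}$ and $a\in L^\infty$, we put $\pa_Xa:=\dive(aX)-a\dive X$, which equals $X\cdot\nabla a$ when $a$ is weakly differentiable.

\begin{defi}
A finite family $\cX=(X_i)_{1\leq i\leq m}$ in $\LL^{\infty,p}$ is non-degenerate if
$$I(\cX):=\inf_{x\in\R^d}\ \max_{i_1<\dots<i_{d-1}}\bigl|X_{i_1}(x)\wedge\dots\wedge X_{i_{d-1}}(x)\bigr|^{\frac1{d-1}}>0.$$
For $d=1$ the condition is void and we set $I(\cX)=1$. The space $\LL^p_\cX$ consists of the functions $a\in L^\infty$ such that $\dive(aX_i)\in L^p$ for every $i$.
\end{defi}

\begin{thm}\label{thm:2}
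Let the data be as in Theorem \ref{thm:1}, and let $\rho_0\in\LL^p_{\cX_0}$ for a non-degenerate family $\cX_0=(X_{0,i})_{1\leq i\leq m}$. Then, for some $T>0$, System \eqref{NS} has exactly one solution in the class \eqref{eq:class}, and $\nabla u\in L^1_T(L^\infty)$. The flow $\psi$ of $u$ is unique and has bounded gradient. For every $t\in[0,T]$, the fields
$$X_i(t):=\bigl(\pa_{X_{0,i}}\psi(t)\bigr)\circ\psi(t)^{-1}$$
form a non-degenerate family $\cX_t$ in $\LL^{\infty,p}$, and $\rho(t)\in\LL^p_{\cX_t}$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{DFP}, with one improvement: uniqueness in Theorem \ref{thm:1} is stated there only for $d=1$. We use no result of \cite{DFP}. Apart from Sobolev inequalities and basic facts on differential equations, the external ingredients are the linear estimates recalled in Subsection \ref{ss:lin}, the Schauder-Tychonoff theorem, and the DiPerna-Lions uniqueness theorem for the continuity equation.

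\section{Tools}\label{s:tools}

We write $Du=(\pa_ju^i)_{ij}$ and $A:A'=\sum A_{ij}A'_{ij}$, and we take the divergence of a matrix row by row. We fix a nonnegative $\chi\in\cC_c^\infty$ of integral $1$ and put $\chi_\eta:=\eta^{-d}\chi(\cdot/\eta)$, with $\chi_0$ the Dirac mass. The weight $\omega(x):=\exp(1-\sqrt{1+|x|^2})$ satisfies $|\nabla\omega|\leq\omega\leq1$. The subscript ``loc'' refers to the space variable only.

\subsection{Elliptic estimates and maximal regularity}\label{ss:lin}

The kernel of $\cB$ is in $W^{1,1}$, and $\nu\Delta\cB=\cB-\Id$. Together with the Calder\'on-Zygmund theorem \cite[Chap.~II]{St}, this gives
\begin{gather}
\|\cB a\|_{W^{1,q}}\leq C\|a\|_{L^q}\quad(1\leq q\leq\infty),\qquad\|\nabla^2\cB a\|_{L^q}\leq Cq\|a\|_{L^q}\quad(p\leq q<\infty),\label{eq:CZ}\\
\|DY\|_{L^p}\leq C\bigl(\|\dive Y\|_{L^p}+\|DY-(DY)^T\|_{L^p}\bigr)\quad\hbox{for }\ Y\in W^{1,p},\label{eq:divcurl}
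\end{gather}
with $C$ independent of $q$. Since $p>d$, we also have $\|Y\|_{L^\infty}\leq C\|Y\|_{L^p}^{1-d/p}\|\nabla Y\|_{L^p}^{d/p}$.

\begin{prop}\label{p:MR}
For $w_0\in\dot B^s_{p,r}$ and $h\in L^r_T(L^p)$, the solution of $\pa_tw+\cL w=h$, $w(0)=w_0$, given by Duhamel's formula satisfies
$$\|w\|_{E_T}\leq C_0\bigl(\|w_0\|_{\dot B^s_{p,r}}+\|h\|_{L^r_T(L^p)}\bigr),\qquad C_0=C_0(d,p,r,\mu,\lambda).$$
\end{prop}

\begin{proof}
The Helmholtz projectors are bounded on $L^p$ and $\dot B^s_{p,r}$, and they split the system into two heat equations. We use two classical facts. The map $h\mapsto\nabla^2\int_0^te^{(t-t')\Delta}h(t')\,dt'$ is bounded on $L^r(\R_+;L^p)$ \cite[Chap.~7]{Lem}, and $\|\nabla^2e^{t\Delta}z\|_{L^r(\R_+;L^p)}$ is an equivalent norm on $\dot B^s_{p,r}$ \cite[Thm.~2.34]{BCD}. They control $\nabla^2w$, hence $\pa_tw$. Switching off $h$ after time $t$ and taking $z=w(t)$, we also control $\|w(t)\|_{\dot B^s_{p,r}}$. Time continuity follows by density. Finally, for $s<\alpha<2$, we have \cite[Prop.~2.22]{BCD}
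$$\|w\|_{\dot B^\alpha_{p,1}}\leq C\|w\|_{\dot B^s_{p,r}}^{1-\theta}\|\nabla^2w\|_{L^p}^\theta,\qquad\frac\theta r=\frac{\alpha-s}2\cdotp$$
The choices $\alpha=d/p$ and $\alpha=1$ bound $w$ in $L^{r_0}_T(L^\infty)$ and $\nabla w$ in $L^{r_1}_T(L^p)$.
\end{proof}

\subsection{Flows of non-Lipschitz vector fields}

We call $u\in L^1_T(W^{1,1}_\loc)$ \emph{admissible with constant $L$} if there are nonnegative functions $b(t)$ and $g(t,x)$ such that
\begin{equation}\label{eq:adm}
\begin{gathered}
|u|+|\dive u|\leq b,\qquad|Du|\leq b+g,\\
\|b\|_{L^r(0,T)}\leq L,\qquad\|g\|_{L^\infty_T(L^q)}\leq Lq\quad\hbox{for }\ p\leq q<\infty.
\end{gathered}
\end{equation}
By \eqref{eq:CZ}, the field $w-\nabla\cB\pi$ is admissible whenever $w\in E_T$ and $\pi\in L^\infty_T(L^p\cap L^\infty)$: take $g=|\nabla^2\cB\pi|$. If $\psi$ is the flow of $u$, we set
$$\ol a(t,y):=a(t,\psi(t,y))\qquad\hbox{and}\qquad J:=\exp\int_0^t\ol{\dive u}\,dt'.$$
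Note that $|\psi-y|+|\log J|\leq LT^{1-1/r}$. The next two lemmas are essentially known (see \cite{BN,ANS} for the second one), and we include their proofs.

\begin{lem}\label{l:flow}
Let $u$ be admissible with constant $L$.
\begin{enumerate}
\item[(i)] It has a unique flow $\psi$, made of homeomorphisms, and $\int a\,dx=\int\ol a\,J\,dy$ for $a\in L^1$.
\item[(ii)] Let $u_n$ be admissible with constant $L$ and tend to $u$ in $L^1_T(L^1_\loc)$. Then $\psi_n^{\pm1}\to\psi^{\pm1}$ locally uniformly. If $a_n\to a$ in $L^q_\loc$, $q<\infty$, then $a_n\circ\psi_n^{\pm1}\to a\circ\psi^{\pm1}$ in $L^q_\loc$, both at fixed time and for functions of $(t,x)$.
\item[(iii)] If $a$ is bounded and $\pa_t\ol a=\ol k\in L^1_T(L^1_\loc)$, then $\pa_ta+\dive(au)=k+a\dive u$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|x-x'|=\ell\leq1$, the inequalities of Morrey and H\"older on a ball of radius $\ell$ give $|u(t,x)-u(t,x')|\leq C\ell(b(t)+Lq\ell^{-d/q})$ for $q\geq p$. Taking $q=p-\log\ell$, we get
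$$|u(t,x)-u(t,x')|\leq C(b(t)+L)\,\ell\,(1-\log\ell).$$
By Osgood's theorem \cite[Chap.~3]{BCD}, the forward and backward flows exist, are unique and are continuous. In (ii), this common modulus of continuity upgrades the convergence of $u_n$ to $L^1_T(L^\infty_\loc)$, so Osgood's lemma yields the convergence of the flows.

Apply this to $u_n=\chi_{1/n}*u$. The flows $\psi_n$ are then smooth in space, with Jacobians $J_n$ bounded above and below. In the limit we obtain $\|a\circ\psi^{\pm1}\|_{L^q}\leq C\|a\|_{L^q}$, first for $a\in\cC_c$ and then for all $a$, with $C$ depending on $L$ and $T$ only. Given this bound, the last assertion of (ii) reduces by density to the obvious case $a_n=a\in\cC_c$. In particular $J_n\to J$ in $L^1_\loc$, which proves (i). For (iii), differentiate $\int a\varphi\,dx=\int\ol a\,(\varphi\circ\psi)J\,dy$ in time, for $\varphi\in\cC_c^\infty(\R^d)$.
\end{proof}

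\begin{lem}\label{l:sob}
Let $u$ be admissible and $2\leq k<\infty$. If $\tau>0$ is small enough, then $\exp\int_0^\tau|\ol{Du}|\,dt$ belongs to $L^k(\omega\,dy)$. On $[0,\tau]$, the distribution $F:=D\psi$ is a function, and for almost every $y$,
\begin{equation}\label{eq:F}
\pa_tF=\ol{Du}\,F,\qquad F(0)=\Id,\qquad\det F=J.
\end{equation}
\end{lem}

\begin{proof}
By Minkowski's inequality, $Q:=\int_0^\tau\ol g\,dt$ satisfies $\|Q\|_{L^q(\omega\,dy)}\leq C\tau q$ for all $q\geq1$. Hence
$$\int(e^{kQ}-1)\,\omega\,dy\leq\sum_{q\geq1}\frac{(Ck\tau q)^q}{q!}\leq1$$
for small $\tau$, which is the first claim. The same bound holds uniformly for $u_n=\chi_{1/n}*u$. By Gronwall's lemma, $F_n=D\psi_n$ is therefore bounded in $L^\infty_\tau(L^k(\omega\,dy))$, and it converges weakly-$*$ to $F$. By Lemma \ref{l:flow}(ii), $Du_n\circ\psi_n\to\ol{Du}$ in $L^1_\tau(L^2_\loc)$. We may thus pass to the limit in $F_n=\Id+\int_0^t(Du_n\circ\psi_n)F_n\,dt'$. Liouville's formula then gives $\det F=J$.
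\end{proof}

\subsection{Tangential regularity}

We first recall Friedrichs' inequality: for $a\in L^\infty$, $X\in\LL^{\infty,p}$ and $\eta>0$,
\begin{equation}\label{eq:Fried}
\|\pa_X(\chi_\eta*a)\|_{L^p}\leq\|\pa_Xa\|_{L^p}+C\|a\|_{L^\infty}\|\nabla X\|_{L^p}.
\end{equation}
It follows from $\|X-X(\cdot-z)\|_{L^p}\leq|z|\,\|\nabla X\|_{L^p}$ and the identity
$$\bigl(\pa_X(\chi_\eta*a)-\chi_\eta*\dive(aX)\bigr)(x)=\int a(x-z)\bigl(X(x)-X(x-z)\bigr)\cdot\nabla\chi_\eta(z)\,dz.$$
The only other striated estimate that we need is the following.

\begin{prop}\label{p:static}
Let $\cX$ be a non-degenerate family, $\pi\in W^{1,p}$ and $v:=-\nabla\cB\pi$. Suppose that $1/I(\cX)$, $\|\pi\|_{L^p\cap L^\infty}$ and all the norms $\|X_i\|_{\LL^{\infty,p}}$, $\|\pa_{X_i}\pi\|_{L^p}$ are at most $A$. Then
$$\|Dv\|_{L^\infty}+\max_i\|\nabla\pa_{X_i}v\|_{L^p}\leq C_A,$$
where $C_A$ depends only on $A,d,p,\nu$.
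\end{prop}

\begin{proof}
As $v\in W^{2,p}$, the number $V:=\|Dv\|_{L^\infty}$ is finite and $Y_i:=\pa_{X_i}v$ is in $W^{1,p}$. We have
$$DY_i=\pa_{X_i}Dv+Dv\,DX_i.$$
The matrix $Dv$ is symmetric, with trace $(\pi-\cB\pi)/\nu$. So $\pa_{X_i}Dv$ is symmetric, with trace $(\pa_{X_i}\pi+X_i\cdot v)/\nu$. Therefore \eqref{eq:divcurl} gives
\begin{equation}\label{eq:Y}
\|\nabla Y_i\|_{L^p}\leq C_A(1+V).
\end{equation}
Since $\|Y_i\|_{L^p}\leq C_A$ by \eqref{eq:CZ}, it follows that $\|Y_i\|_{L^\infty}\leq C_A(1+V)^{d/p}$.

Fix $x$. Some $d-1$ of the vectors $X_i(x)$ span a parallelotope of $(d-1)$-dimensional volume at least $A^{1-d}$. Choose an orthonormal basis whose first $d-1$ vectors lie in their span. By Cramer's rule, these are combinations of the $X_i(x)$ with coefficients at most $C_A$. In this basis, the first $d-1$ columns of $Dv(x)$ are thus bounded by $C_A\max_i|Y_i(x)|$. By symmetry, so are the first $d-1$ rows. The last entry is determined by the trace, which is bounded by $C_A$. Hence $V\leq C_A(1+V)^{d/p}$. As $d/p<1$, this bounds $V$, and \eqref{eq:Y} completes the proof.
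\end{proof}

\section{Existence for bounded densities}\label{s:exist}

\subsection{The equations for the modified velocity and the stress}

Let $\kappa:=\min(\mu,\nu)$, and define, for $d\times d$ matrices $A$,
$$SA:=\mu A+(\kappa-\mu)A^T+(\nu-\kappa)(\tr A)\,\Id.$$
Then $\dive(SDu)=-\cL u$. The map $S$ is symmetric and $SA:A\geq\kappa|A|^2$. Indeed, its eigenvalues on antisymmetric, traceless symmetric and scalar matrices are $2\mu-\kappa$, $\kappa$ and $\kappa+d(\nu-\kappa)$. We put
$$\sigma:=SDu-P(\rho)\,\Id\qquad\hbox{and}\qquad\dot u:=\pa_tu+u\cdot\nabla u.$$

\begin{lem}\label{l:reform}
Let $(\rho,u)$ satisfy \eqref{eq:class} and the mass equation with datum $\rho_0$. Then $u$ is admissible, $\pa_tu$ and $\dot u$ are in $L^r_T(L^p)$, and
\begin{equation}\label{eq:lag}
J\ol\rho=\rho_0,\qquad\pa_t\ol u=\ol{\dot u}.
\end{equation}
Moreover, the momentum equation is equivalent to $\rho\dot u=\dive\sigma$, and also to
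\begin{equation}\label{eq:w}
\pa_tw+\cL w=v-\pa_tv-\varrho\,\pa_tu-\rho\,u\cdot\nabla u.
\end{equation}
\end{lem}

\begin{proof}
Admissibility was observed after \eqref{eq:adm}. By Lemma \ref{l:flow}(iii), $(\rho_0/J)\circ\psi^{-1}$ solves the mass equation. Bounded solutions of that equation are determined by their datum when $u\in L^1_T(W^{1,1}_\loc\cap L^\infty)$ and $\dive u\in L^1_T(L^\infty)$ \cite[Thm.~II.2]{DL}. Hence $J\ol\rho=\rho_0$.

It follows that $|\pa_tP(\ol\rho)|\leq C|\ol{\dive u}|$, so $\pa_tP(\rho)+\dive(P(\rho)u)\in L^r_T(L^p)$ by Lemma \ref{l:flow}(iii). Then \eqref{eq:CZ} gives $\pa_tv\in L^r_T(L^p)$, and \eqref{eq:exp} gives $u\cdot\nabla u\in L^r_T(L^p)$.

For $u_n=\chi_{1/n}*u$, the function $\pa_tu_n+u\cdot\nabla u_n$ tends to $\dot u$ in $L^1_T(L^p)$. Passing to the limit in the chain rule for $u_n\circ\psi$ and in the product rule for $\rho u_n$, we get $\pa_t\ol u=\ol{\dot u}$ and $\pa_t(\rho u)+\dive(\rho u\otimes u)=\rho\dot u$. Finally, $\cL v+\nabla P(\rho)=-v$, so that $\dive\sigma=v-\cL w$.
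\end{proof}

\subsection{The fixed point map and its bounds}

We fix $\veps\leq1/8$ such that $8C_0\veps\leq1$. Let $\Lambda$ be a Lipschitz constant of $P$ on $[1/2,3/2]$, and set
$$R:=\|w_0\|_{\dot B^s_{p,r}}+6,\qquad M:=\Lambda\bigl(\|\varrho_0\|_{L^p}+2\bigr).$$
For $T\leq1$, let $K$ be the set of pairs $(h,\pi)$, with $h$ a vector field and $\pi$ a function, such that
$$\|h\|_{L^r_T(L^p)}\leq R,\qquad\|\pi\|_{L^\infty_T(L^p\cap L^\infty)}\leq M,\qquad\|\pa_t\cB\pi\|_{L^r_T(W^{1,p})}\leq1.$$
This set is nonempty, convex, closed and bounded in $L^r_T(L^p)$. It is therefore compact and metrizable for the weak topology. In this subsection and the next, constants may depend on $R$ and $M$, but not on $T$ or on the parameter $\eta\in[0,1]$ below.

Given $(h,\pi)\in K$, let $w$ be the solution of Proposition \ref{p:MR}, and set
$$v:=-\nabla\cB\pi,\qquad u:=w+v,\qquad f:=\dive w-\nu^{-1}\cB\pi.$$
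Then $u$ is admissible with a fixed constant, $\|f\|_{L^r_T(W^{1,p})}\leq C$, and
\begin{equation}\label{eq:div}
\dive u=f+\nu^{-1}\pi.
\end{equation}
We define the density $\rho=1+\varrho$ along the flow of $u$ by
\begin{equation}\label{eq:ODE}
\pa_t\ol\rho=-\ol\rho\,\bigl(\ol f+\nu^{-1}P(\ol\rho)\bigr),\qquad\ol\rho(0)=\chi_\eta*\rho_0.
\end{equation}
Finally, we put $\Phi_\eta(h,\pi):=(\wt h,\wt\pi)$, where
$$\wt h:=v-\pa_tv-\varrho\,\pa_tu-\rho\,u\cdot\nabla u\qquad\hbox{and}\qquad\wt\pi:=\chi_\eta*P(\rho).$$
Theorem \ref{thm:1} uses only $\eta=0$. Positive values will serve to justify the computations leading to Theorem \ref{thm:2}.

\begin{lem}\label{l:self}
If $T$ is small enough, then $\|\varrho\|_{L^\infty_T(L^\infty)}\leq4\veps$ and $\Phi_\eta(K)\subset K$ for all $\eta\in[0,1]$.
\end{lem}

\begin{proof}
As long as $|\ol\varrho|\leq1/2$, we have $|\pa_t\ol\varrho|\leq C(|\ol f|+|\ol\varrho|)$, and so
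$$|\ol\varrho(t,y)|\leq e^{CT}\Bigl(|\chi_\eta*\varrho_0(y)|+C\int_0^T|\ol f(t',y)|\,dt'\Bigr).$$
Both $\|f\|_{L^1_T(L^p\cap L^\infty)}$ and $|\log J|$ are at most $CT^{1-1/r}$. For small $T$, the solution of \eqref{eq:ODE} thus exists on $[0,T]$, with $|\varrho|\leq4\veps$ and $\|\varrho\|_{L^\infty_T(L^p)}\leq\|\varrho_0\|_{L^p}+1$. This gives the bound $M$ for $\wt\pi$.

By Lemma \ref{l:flow}(iii),
$$|\pa_tP(\rho)+\dive(P(\rho)u)|\leq C(|f|+|\varrho|+|\dive u|).$$
Hence \eqref{eq:CZ} yields $\|\pa_t\cB\wt\pi\|_{W^{1,p}}\leq C(1+\|w\|_{L^\infty}+\|\nabla w\|_{L^p})$. Since $r_0,r_1>r$, the $L^r(0,T)$ norm of the right-hand side is at most $1$ for small $T$.

Lastly, $\|\pa_tv\|_{L^r_T(L^p)}\leq1$ and $4\veps\|\pa_tw\|_{L^r_T(L^p)}\leq\frac12(\|w_0\|_{\dot B^s_{p,r}}+R)=R-3$. So H\"older's inequality gives
$$\|\wt h\|_{L^r_T(L^p)}\leq CT^{\frac1r}+\frac32+(R-3)+CT^{\frac1r-\frac1{r_0}-\frac1{r_1}},$$
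which is at most $R$ for small $T$, by \eqref{eq:exp}.
\end{proof}

\subsection{Construction of a solution}

\begin{lem}\label{l:cont}
If $\eta_n\to\eta$ and $(h_n,\pi_n)\rightharpoonup(h,\pi)$ in $K$, then $\Phi_{\eta_n}(h_n,\pi_n)\rightharpoonup\Phi_\eta(h,\pi)$. Moreover, $\psi_n^{\pm1}\to\psi^{\pm1}$ locally uniformly, and $\rho_n(t)\to\rho(t)$ in $L^1_\loc$ for every $t$.
\end{lem}

\begin{proof}
The fields $w_n$ and $v_n$ depend on $(h_n,\pi_n)$ in a continuous affine way, so they converge weakly to $w$ and $v$. The functions $w_n$, $v_n$ and $\cB\pi_n$ are bounded in $W^{1,1}$ on bounded subsets of $]0,T[\,\times\R^d$. By Rellich's theorem, they converge in $L^1_T(L^1_\loc)$. So does $\nabla w_n$, by interpolation with the bound on $\nabla^2w_n$. Thus $u_n\to u$ and $f_n\to f$ in $L^1_T(L^1_\loc)$, and Lemma \ref{l:flow}(ii) applies.

Gronwall's lemma for \eqref{eq:ODE} gives, for almost every $y$,
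$$\sup_t|\rho_n\circ\psi_n-\rho\circ\psi|\leq C\Bigl(|\chi_{\eta_n}*\rho_0-\chi_\eta*\rho_0|+\int_0^T|f_n\circ\psi_n-f\circ\psi|\,dt\Bigr).$$
The right-hand side tends to $0$ in $L^1_\loc$. Composing with the inverse flows, we find that $\rho_n(t)\to\rho(t)$ in $L^1_\loc$. Hence $\wt\pi_n\rightharpoonup\wt\pi$.

Since $\rho_n$ is bounded and $u_n$ is bounded in $L^{r_0}_T(L^\infty)$ with $r_0>2$, we have, for every finite $q$,
$$\varrho_n\to\varrho\ \hbox{ in }L^q_T(L^q_\loc)\qquad\hbox{and}\qquad\rho_nu_n\to\rho u\ \hbox{ in }L^2_T(L^q_\loc).$$
Also $\pa_tu_n\rightharpoonup\pa_tu$ in $L^r_T(L^p)$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2_T(L^p)$. So each product in $\wt h_n$ converges in the sense of distributions, and $\wt h_n\rightharpoonup\wt h$.
\end{proof}

The Schauder-Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. It applies to each $\Phi_\eta$.

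Consider any fixed point of $\Phi_0$. Then $\pi=P(\rho)$, so $v$ and $w$ are given by \eqref{eq:vw}. By \eqref{eq:div}, equation \eqref{eq:ODE} reads $\pa_t\ol\rho=-\ol\rho\;\ol{\dive u}$, and Lemma \ref{l:flow}(iii) turns it into the mass equation. Since $\pa_t\ol\varrho\in L^1_T(L^p)$, we have $\ol\varrho\in\cC([0,T];L^p)$. By density of $\cC_c$, composition with $\psi(t)^{-1}$ is strongly continuous in $t$ on $L^p$, so $\varrho\in\cC([0,T];L^p)$ too. The remaining properties in \eqref{eq:class} follow by interpolation and \eqref{eq:CZ}, and $u(0)=w_0+v_0=u_0$. Finally, the identity $h=\wt h$ is \eqref{eq:w}. By Lemma \ref{l:reform}, $(\rho,u)$ solves \eqref{NS}.

\subsection{The energy balance}

Under the last hypotheses of Theorem \ref{thm:1}, $\cE$ is comparable to $|u|^2+\varrho^2$. As $z\Pi'(z)-\Pi(z)=P(z)$, Lemma \ref{l:reform} gives
$$\pa_t(J\ol\cE)=J\;\ol{\bigl(u\cdot\dive\sigma-P(\rho)\dive u\bigr)}.$$
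We integrate against $\omega_n\circ\psi$, where $\omega_n:=\omega(\cdot/n)$, and return to the variable $x$:
\begin{equation}\label{eq:locen}
\Bigl[\int\cE\omega_n\Bigr]_0^t+\int_0^t\!\!\int(SDu:Du)\,\omega_n=\int_0^t\!\!\int(\cE u-\sigma^Tu)\cdot\nabla\omega_n.
\end{equation}
The right-hand side converges absolutely, because $u\in L^2_T(L^\infty)$, $\sigma\in L^2_T(L^p)$ and $u-u_0\in\cC([0,T];L^p)$. If $p\geq2$, then $u\cdot\dot u\,\omega_n$ is integrable as well, and the computation is legitimate.

If $p<2$, then $d=1$. We replace $u^2/2$ by the primitive, vanishing at $0$, of the truncation of $u$ at levels $\pm k$. The dissipation becomes $\nu\mathbf 1_{|u|<k}(\pa_xu)^2$, and the right-hand side gains the term $-\iint\mathbf 1_{|u|\geq k}P(\rho)\,\pa_xu\,\omega_n$. Letting $k\to\infty$, we recover \eqref{eq:locen} by monotone convergence on the left and dominated convergence on the right.

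The right-hand side of \eqref{eq:locen} is at most
$$\frac Cn\int_0^t\!\!\int\bigl((1+\|u\|_{L^\infty})\,\cE+|Du|^2\bigr)\,\omega_n$$
in absolute value. Since $SDu:Du\geq\kappa|Du|^2$, Gronwall's lemma bounds $\int\cE\omega_n$ and $\iint|Du|^2\omega_n$ uniformly for large $n$. The right-hand side therefore tends to $0$, while $\omega_n$ increases to $1$. This proves \eqref{eq:energy}, because $\int SDu:Du=\mu\|\nabla u\|_{L^2}^2+\lambda\|\dive u\|_{L^2}^2$ for $u\in H^1$.

\section{Striated regularity and uniqueness}\label{s:tang}

\subsection{Propagation of striated regularity}

Assume the hypotheses of Theorem \ref{thm:2}, and consider a fixed point of $\Phi_\eta$ with $\eta>0$. Then $\pi=\chi_\eta*P(\rho)$ is in $L^\infty_T(W^{1,p})$, so $Du\in L^1_T(W^{1,p})$ and the flow is bi-Lipschitz. Taking difference quotients in \eqref{eq:F} and \eqref{eq:ODE}, we see that $F-\Id$ and $\ol\varrho$ belong to $L^\infty_T(W^{1,p})$. Hence the fields $X_i$ defined by $\ol{X_i}=FX_{0,i}$ are in $L^\infty_T(\LL^{\infty,p})$, and
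\begin{equation}\label{eq:X}
\ol{X_i}(t)=X_{0,i}+\int_0^t\ol{\pa_{X_i}u}\,dt',\qquad\ol{\pa_{X_i}\rho}=\pa_{X_{0,i}}\ol\rho.
\end{equation}
In particular, the function
$$\cN(t):=\int_0^t\Bigl(\|Du\|_{L^\infty}+\max_i\|\nabla\pa_{X_i}u\|_{L^p}\Bigr)dt'$$
is finite and continuous. We now bound it independently of $\eta$. Constants may depend on the data and on $\cX_0$.

Suppose that $\cN(t)\leq1$. On $[0,t]$ we then have $|F^{\pm1}|\leq C$, and by \eqref{eq:X},
$$\|X_i\|_{\LL^{\infty,p}}\leq C\qquad\hbox{and}\qquad I(\cX_{t'})\geq I(\cX_0)/C.$$
Differentiating the integral form of \eqref{eq:ODE} along $X_{0,i}$, we get
$$|\pa_{X_{0,i}}\ol\rho(t)|\leq|\pa_{X_{0,i}}(\chi_\eta*\rho_0)|+C\int_0^t\Bigl((1+\|f\|_{L^\infty})\,|\pa_{X_{0,i}}\ol\rho|+|\ol{\nabla f}|\Bigr)dt'.$$
So \eqref{eq:Fried} and Gronwall's lemma give $\|\pa_{X_i}\rho\|_{L^p}\leq C$. The same bound holds for $P(\rho)$ by the chain rule, and for $\pi$ by \eqref{eq:Fried} again. Proposition \ref{p:static} now applies to $v$, while $w$ is estimated directly:
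$$\|Dv\|_{L^\infty}+\|\nabla\pa_{X_i}v\|_{L^p}\leq C,\qquad\|Dw\|_{L^\infty}+\|\nabla\pa_{X_i}w\|_{L^p}\leq C\|\nabla w\|_{W^{1,p}}.$$
Hence $\cN(t)\leq Ct^{1-1/r}$. By continuity, all these bounds hold on an interval $[0,T_1]$ independent of $\eta$.

\smallbreak
Take $\eta_n\to0$ such that the fixed points converge weakly in $K$. By Lemma \ref{l:cont}, the limit is a fixed point of $\Phi_0$, and so it yields a solution $(\rho,u)$ in the class \eqref{eq:class}. The uniform bounds on $Dv_n$ and $F_n^{\pm1}$ show that $\nabla u\in L^1_{T_1}(L^\infty)$ and that $\psi^{\pm1}$ have bounded gradients.

Fix $t\leq T_1$. The fields $F_n(t)X_{0,i}$ converge weakly to $\pa_{X_{0,i}}\psi(t)$ and are bounded in $\LL^{\infty,p}$. By Ascoli's theorem they converge locally uniformly, and thus $X_{n,i}(t)\to X_i(t)$ locally uniformly. It follows that $X_i(t)\in\LL^{\infty,p}$ and $I(\cX_t)>0$. Finally, $\dive(\rho_nX_{n,i})(t)$ is bounded in $L^p$ and tends to $\dive(\rho X_i)(t)$ as a distribution. Hence $\rho(t)\in\LL^p_{\cX_t}$.

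Only the uniqueness statements of Theorems \ref{thm:1} and \ref{thm:2} remain to be proved.

\subsection{Uniqueness}

Let $(\rho_j,u_j)$, $j=1,2$, be two solutions in the class \eqref{eq:class} with the same data. No striated regularity is assumed. Objects attached to the $j$-th solution carry the index $j$, and a bar over them means composition with $\psi_j$.

\subsubsection{The integrated momentum equation}

We set
$$G_j:=\ol{Du_j},\qquad\beta:=1+|G_1|+|G_2|,\qquad\Gamma:=\exp\int_0^\tau\beta\,dt.$$
By Lemma \ref{l:sob}, we may choose $\tau>0$ such that $\Gamma\in L^{8d+8}(\omega\,dy)$ and both $F_j$ satisfy \eqref{eq:F} on $[0,\tau]$. With $\cof F:=(\det F)F^{-T}$, we then have $|F_j^{\pm1}|+|\cof F_j|\leq C\Gamma$.

For smooth $\sigma$ and $\psi$, Piola's identity reads
$$\dive_y\bigl((\sigma\circ\psi)\cof D\psi\bigr)=(\det D\psi)\,(\dive\sigma)\circ\psi.$$
Mollifying $\psi$, we extend it to continuous maps in $W^{1,2d}_\loc$, such as $\psi_j(t)$. For almost every $t$, $\sigma_j(t)\in L^2_\loc$ and $\dive\sigma_j(t)\in L^p$. Mollifying $\sigma_j$ and using Lemma \ref{l:flow}(ii), we see that the identity holds for $\sigma_j$ and $\psi_j$. Therefore Lemma \ref{l:reform} gives
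\begin{equation}\label{eq:Sigma}
\rho_0(\ol u_j-u_0)=\dive_y\Sigma_j,\qquad\Sigma_j:=\int_0^t\ol\sigma_j\cof F_j\,dt'.
\end{equation}
As $|\ol\sigma_j|\leq C\beta$, we have $|\Sigma_j|\leq C\Gamma^2$.

\subsubsection{A pointwise inequality}

We measure the difference of the two solutions in the frame of the first one. Let $z:=\ol u_2-\ol u_1$, so that $D_yz=\pa_t(F_2-F_1)$, and define
$$N:=F_2F_1^{-1}-\Id,\qquad Z:=(D_yz)F_1^{-1},\qquad\Theta:=J_1^{-1}(\Sigma_2-\Sigma_1)F_1^T.$$
From \eqref{eq:F} and \eqref{eq:lag}, we obtain
\begin{equation}\label{eq:N}
Z=G_2-G_1+G_2N,\qquad\pa_tN=Z-NG_1,\qquad\ol\rho_1=\ol\rho_2\det(\Id+N).
\end{equation}
Since $J_1^{-1}F_1^T=(\cof F_1)^{-1}$ and $\cof$ is multiplicative, we also have
$$\pa_t\Theta=\ol\sigma_2\cof(\Id+N)-\ol\sigma_1+\Theta\bigl(G_1^T-(\tr G_1)\Id\bigr)=SZ+\cR,$$
where
$$\cR:=\ol\sigma_2\bigl(\cof(\Id+N)-\Id\bigr)-S(G_2N)-\bigl(P(\ol\rho_2)-P(\ol\rho_1)\bigr)\Id+\Theta\bigl(G_1^T-(\tr G_1)\Id\bigr).$$
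The point is that $\cR$ does not contain $Z$ and is linear in the velocity gradients:
$$|\cR|\leq C\beta\bigl(|\Theta|+|N|+|N|^d\bigr).$$
As in the model problem of the introduction, but with one more term to account for $|N|^d$, we set
$$\fe:=S^{-1}\Theta:\Theta+|\Theta-SN|^2+|N|^{2d+2}.$$
As $S$ is positive definite, $\fe$ is comparable to $|\Theta|^2+|N|^2+|N|^{2d+2}$. Hence $|\cR|\leq C\beta\,\fe^{1/2}$. By \eqref{eq:N},
$$\pa_t(\Theta-SN)=\cR+S(NG_1)\qquad\hbox{and}\qquad|\pa_tN|\leq C\beta(1+|N|).$$
The derivatives of the last two terms of $\fe$ are thus bounded by $C\beta\fe$. That of the first one is $2\,\Theta:Z+2S^{-1}\Theta:\cR$. We conclude that, almost everywhere,
\begin{equation}\label{eq:pointwise}
|\pa_t\fe-2\,\Theta:Z|\leq C\beta\,\fe.
\end{equation}

\subsubsection{End of the proof}

The differences need not be square integrable, so we introduce the weight $W:=J_1\,(\omega\circ\psi_1)$. It is comparable to $\omega$, and $|\pa_tW|\leq b_1W$, with $b_1$ as in \eqref{eq:adm}. Let
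$$\cD(t):=\int\fe\,W\,dy.$$
From $|N|\leq C\Gamma^2$ and $|\Theta|\leq C\Gamma^3$, we get $\fe\leq C\Gamma^{4d+4}$ and $|\pa_t\fe|\leq C\beta\Gamma^{4d+4}$. Since $\int_0^\tau\beta\,dt\leq\Gamma$, the function $\cD$ is absolutely continuous. Moreover, $\cD(0)=0$ and $\fe$ is bounded in $L^\infty_\tau(L^2(W\,dy))$.

By \eqref{eq:Sigma}, $\rho_0z=\dive_y(\Sigma_2-\Sigma_1)$. For almost every $t$, the field $z$ is bounded and $D_yz$, $F_1$, $\Sigma_j$ are in $L^2(\omega\,dy)$. After cut-off and mollification, we may therefore test this equation with $(\omega\circ\psi_1)z$:
\begin{align*}
\int(\Theta:Z)\,W\,dy&=\int\bigl((\Sigma_2-\Sigma_1):D_yz\bigr)\,(\omega\circ\psi_1)\,dy\\
&=-\int\rho_0|z|^2\,(\omega\circ\psi_1)\,dy-\int J_1\,z\cdot\Theta\,\bigl((\nabla\omega)\circ\psi_1\bigr)\,dy\ \leq\ C\int|\Theta|^2W\,dy.
\end{align*}
The last step uses $\rho_0\geq1/2$, $|\nabla\omega|\leq\omega$ and Young's inequality. Combining this with \eqref{eq:pointwise} and \eqref{eq:adm}, we get
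$$\cD'\leq C(1+b_1+b_2)\,\cD+C\int(\ol g_1+\ol g_2)\,\fe\,W\,dy.$$
For $q\geq p$, H\"older's inequality bounds the last integral by
$$\|\ol g_1+\ol g_2\|_{L^{2q}(W\,dy)}\,\|\fe\|_{L^2(W\,dy)}^{1/q}\,\cD^{1-1/q}\leq Cq\,\cD^{1-1/q},$$
with $C$ independent of $q$. Applying Gronwall's lemma to $(\cD+\delta)^{1/q}$ and letting $\delta\to0$, we find $\cD(t)\leq(Ct)^q$. Letting $q\to\infty$ shows that $\cD$ vanishes on some interval $[0,\tau']$ with $\tau'>0$.

On that interval $\Theta=0$, so $z=0$ by \eqref{eq:Sigma}. Hence $\psi_1=\psi_2$ and $u_1=u_2$, and then $\rho_1=\rho_2$ by \eqref{eq:lag}. The solutions are continuous in time, and the argument can be restarted from any time at which they coincide. They therefore agree on $[0,T]$. This completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}.\qed

\end{document}
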